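# On large deviations for a heavy disc in a Sinai billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large deviation estimates in the averaging principle for a disc of mass $M$ pushed by a light particle in a dispersing billiard. Every macroscopic deviation from the averaged motion has probability at most $e^{-c\sqrt M}$. We find the exact exponential rate for smooth paths whose acceleration lies in a specified open set. If the diffusion matrix is nonsingular, this set contains a ball independent of $M$.

*AMS subject classifications:* 37C83, 60F10, 34C29.
*Key words and phrases:* large deviations, fully coupled averaging, dispersing billiards.

## 1. Introduction

Two particles move on the torus $\mathbb T^2$ among fixed convex scatterers. One is a point of mass $1$, with position $q$ and velocity $v$. The other is a disc of radius $r_0$ and mass $M=\varepsilon^{-2}$, with centre $X$ and velocity $\varepsilon W$. The energy is normalized by $|v|^2+|W|^2=1$, and $\varepsilon\to0$. All collisions are elastic. In particular, when the point hits the disc,
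$$
v^+=v-\frac{2\langle v-\varepsilon W,\mathbf n\rangle}{1+\varepsilon^2}\,\mathbf n,\qquad
W^+=W+\frac{2\varepsilon\langle v-\varepsilon W,\mathbf n\rangle}{1+\varepsilon^2}\,\mathbf n,\qquad
\mathbf n=\frac{X-q}{r_0}. \tag{1}
$$
The pair $(X,W)$ is slow. The fast motion is a Sinai billiard whose table depends on the slow variable, so the system is fully coupled.

This is the mechanical model of Brownian motion studied by Chernov and Dolgopyat [5]. Over times of order $1/\varepsilon$ the averaged disc moves along a straight line, and they proved that the fluctuations are Gaussian. Averaging in probability for the related piston problem is due to Wright [19].

Large deviation principles for fully coupled systems were established by Veretennikov [18] for diffusions, by Kifer [11] for smooth Axiom A fast motions, and by De Simoi and Liverani [8] for expanding circle maps. Kifer mentions (1) as the billiard instance of the averaging problem, but his assumptions exclude it. The large deviation principles that we know for billiards concern immobile scatterers and a neighbourhood of the mean [7, 14, 15]. To our knowledge, neither the rate nor an exponential upper bound was known for (1).

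The obstacle is tangencies. The derivative of the billiard map is unbounded, and an arbitrarily small displacement of the disc creates and destroys trajectories. Thus there is no structural stability with which to compare the true and the frozen motion.

We use the two partitions of time introduced in [18]. The first consists of macroscopic intervals on which the slow variable is frozen. The second consists of windows so short that the true motion is close to the frozen one. The estimates for the windows are then multiplied. As in [18], the truncations are fixed before the macroscopic intervals are chosen. Our counterpart of [18, Lemma 5] is Lemma 3.

Two further ingredients are needed. In the upper bound, the Markov property is replaced by a volume inequality in the four-dimensional configuration space. Tangencies only improve this inequality, so no distortion estimates are required. In the lower bound, we show that positive entropy prevents a fast approach to tangencies, and we steer the disc using horseshoes.

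Several arguments have known predecessors. Volume estimates for large deviations go back to Young [20]. The uniqueness of trajectories behind Lemma 1 is known from [2, 17]. The horseshoes are constructed by Katok's method [10]; see [12] for maps with discontinuities. Using positive entropy to obtain nontrivial unstable leaves follows Hofbauer [9] and Buzzi [3].

Section 2 contains the theorem, Section 3 the lemmas, and Section 4 the proof. Two lemmas about the frozen billiard are proved in the Appendix.

## 2. Main result

We work on the universal cover, under two assumptions.

**$(A_K)$** The fixed scatterers are closed, convex and disjoint. Their boundaries are $C^3$ and have positive curvature.

**$(A_\tau)$** Every segment of length $\tau_{\max}$ meets the interior of a fixed scatterer.

Let $O$ be the open set of centres $x$ for which all copies of the disc and of the fixed scatterers are disjoint. The *table $x$* is the billiard with the disc held at $x$.

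A *marked trajectory* of this table is a two-sided unit speed trajectory, taken modulo integer translations. All its nontangential reflections, and an arbitrary subset of its tangencies, are declared to be collisions. One collision has number $0$. Marked trajectories form a compact space $\Omega_x$, with shift $\mathcal F$.

A trajectory without tangencies is called *regular*. We identify it with $y=(r,\theta)$, the arclength and the angle of reflection at collision $0$. On regular trajectories $\mathcal F$ is the billiard map. It preserves the probability $\mu_0=\mathrm{const}\cdot\cos\theta\,dr\,d\theta$.

The following functions refer to collision $0$:

- $\tau\in[\tau_{\min},\tau_{\max}]$ is the length of the next flight.
- $f=2\cos\theta\,\mathbf n$ at a collision with the disc, and $f=0$ otherwise.
- $\mathcal R=2\mathcal K/\cos\theta\in(0,\infty]$, where $\mathcal K$ is the curvature of the boundary.
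- $\psi=\log(1+\tau\mathcal B)$, where $\mathcal B$ is Sinai's continued fraction, defined by $\mathcal B\circ\mathcal F=\mathcal R\circ\mathcal F+(\tau+1/\mathcal B)^{-1}$.
- $d$ is the minimum of $\cos\theta$, $\cos\theta\circ\mathcal F$, and the distance from the next flight to all scatterers except the two that it joins.

We have $\psi\ge\log\Lambda$, where $\Lambda=1+2\mathcal K_{\min}\tau_{\min}$. We write $g_n=\sum_{k<n}g\circ\mathcal F^k$, and $\beta f$ for a scalar product.

The *symbol* of a collision records its scatterer and which copy of which scatterer is hit next. There are finitely many symbols. For an invariant probability $\mu$ on $\Omega_x$, let $h(\mu)$ be the entropy of the sequence of symbols, and put $I(\mu)=\mu(\psi)-h(\mu)$. Define
$$
H(x,\beta)=\sup_\mu\frac{\beta\mu(f)-I(\mu)}{\mu(\tau)},\qquad
L(x,\alpha)=\inf\Big\{\frac{I(\mu)}{\mu(\tau)}:\ \frac{\mu(f)}{\mu(\tau)}=\alpha\Big\}. \tag{2}
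$$

An ergodic measure is *tame* if $\mu(\psi)<\infty$ and $n^{-1}\log d\circ\mathcal F^n\to0$ almost everywhere as $n\to\pm\infty$. Let $\mathcal A(x)$ be the interior of the set of those $\alpha$ for which $L(x,\alpha)$ is finite and is attained by a measure with almost all ergodic components tame. Finally, let
$$
\sigma^2(x)=\lim_{n\to\infty}n^{-1}\mu_0(f_n\otimes f_n).
$$
Up to a positive factor, this is the diffusion matrix of [5].

We use slow time, so $X_t,W_t$ are the values at physical time $t/\varepsilon$, and $\dot X_t=W_t$. Initial conditions are measured by the Liouville measure $dm=dq\,dX\,d\omega$, where $q\in\mathbb T^2$ and $\omega=(v,W)\in S^3$.

A path $\varphi\in C^1([0,T];O)$ is *admissible* if $|\dot\varphi|<1$. For such a path put
$$
U_\delta(\varphi)=\Big\{\sup_{t\le T}\big(|X_t-\varphi_t|+|W_t-\dot\varphi_t|\big)<\delta\Big\},
\qquad s_t=\sqrt{1-|\dot\varphi_t|^2}.
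$$
If $\dot\varphi$ is Lipschitz, set
$$
\alpha_t=\ddot\varphi_t/s_t^2,\qquad \ell_t=s_tL(\varphi_t,\alpha_t),\qquad S(\varphi)=\int_0^T\ell_t\,dt .
$$
Otherwise set $S(\varphi)=\infty$.

**Theorem 1.** *Assume $(A_K)$ and $(A_\tau)$. Then $L(x,\alpha)=\sup_\beta(\alpha\beta-H(x,\beta))\ge0$, and $L(x,\alpha)=0$ exactly when $\alpha=0$. Moreover:*

*(a) For every admissible $\varphi$,*
$$
\lim_{\delta\to0}\limsup_{\varepsilon\to0}\varepsilon\log m(U_\delta(\varphi))\le-S(\varphi).
$$

*(b) If $\varphi\in C^2$ is admissible and $\alpha_t\in\mathcal A(\varphi_t)$ for all $t$, then for every $\delta>0$,*
$$
\liminf_{\varepsilon\to0}\varepsilon\log m(U_\delta(\varphi))\ge-S(\varphi).
$$

*(c) If $\sigma^2$ is nonsingular on a compact set $K\subset O$, there is $\alpha_*>0$ such that $\{|\alpha|<\alpha_*\}\subset\mathcal A(x)$ for all $x\in K$.*

*(d) Let $K'$ be a compact set of pairs $(x,W)$ such that $|W|<1$ and $x+tW\in O$ for $0\le t\le T$. For every $\delta>0$ there is $c>0$ such that, for large $M$,*
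$$
m\Big((X_0,W_0)\in K',\ \sup_{t\le T}|W_t-W_0|\ge\delta\Big)\le e^{-c\sqrt M}.
$$

The upper bounds need no nondegeneracy. We do not prove the matching lower bound for accelerations outside $\mathcal A(x)$. By Lemma 4, the only measures of finite cost that can obstruct it have components of zero entropy which approach tangencies at least exponentially fast.

## 3. Auxiliary lemmas

The letters $c,C$ denote positive constants that may vary. A vector is *increasing* if $dr\,d\theta\ge0$, and *decreasing* if $dr\,d\theta\le0$. We use five known facts.

**(F1)** [6, Chapters 3, 4]. Where it is smooth, $\mathcal F$ sends increasing vectors to vectors with slopes in a fixed compact subset of $(0,\infty)$, reversing their orientation. Its $n$-th iterate expands them by at least $c\Lambda^n$, and $\|D\mathcal F\|\le C/\cos\theta\circ\mathcal F$. The same holds for $\mathcal F^{-1}$ and decreasing vectors. At a regular point the iterated cones shrink to lines $E^u,E^s$. Points with a future (past) tangency lie on countably many strictly decreasing (increasing) curves.

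**(F2)** [1, the case $t=1$]. For an invariant probability on regular trajectories, the Kolmogorov–Sinai entropy is at most the Lyapunov exponent $\mu(\psi)$. Equality holds only for $\mu_0$.

**(F3)** For any regular periodic points $p,p'$, the unstable manifold of the orbit of $p$ crosses the stable manifold of the orbit of $p'$ transversally at a regular point. This is the crossing lemma for Cantor rectangles [6, Chapter 7], applied in both directions of time; see also [13].

**(F4)** [15]. For fixed $\beta$ and small real $u$, the limit $\lim_n n^{-1}\log\mu_0(e^{u\beta f_n})$ exists and equals $\frac12u^2\langle\sigma^2\beta,\beta\rangle+o(u^2)$.

**(F5)** [4, 16]. In any dimension, consider a convex wave front with curvature operator $\mathbf B\ge0$. A flight of length $t$ multiplies its Jacobian by $\det(1+t\mathbf B)$ and replaces $\mathbf B$ by $\mathbf B(1+t\mathbf B)^{-1}$. A reflection $U$ preserves the Jacobian and replaces $\mathbf B$ by $U\mathbf BU^{-1}+\Theta$. For a cylinder over a plane convex curve,
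$$
\Theta=\frac{2\mathcal K|\omega'|}{\cos\theta}\,e\otimes e .
$$
Here $\omega'$ is the projection of the outgoing unit velocity on the base plane, $\theta$ is the angle of reflection in that plane, and $e$ is a unit vector of that plane orthogonal to $\omega'$.

In the coordinates $z=(q,X/\varepsilon)\in\mathbb R^4$, our system is a billiard with unit velocity $\omega$ among convex cylinders. For a fixed scatterer the base plane is the $q$-plane. For the disc it is $\{(\xi,-\varepsilon\xi):\xi\in\mathbb R^2\}$, and the base is a circle of radius $r_0/\sqrt{1+\varepsilon^2}$.

**Lemma 1.** *Consider a billiard among convex obstacles in $\mathbb R^k$. Fix a starting point and a finite sequence of obstacles. Let $E$ consist of the pairs $(\omega,t)$, $t\le t_*$, such that the trajectory with initial direction $\omega$ has exactly these reflections, and no tangency, before time $t$. Let $j(\omega,t)$ be the Jacobian of the front emitted from the starting point. Then*
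$$
\int_E j\,d\omega\,dt\le C_k\,t_*^k .
$$

**Proof.** The function $j$ is the Jacobian of the endpoint map, whose values lie in a ball of radius $t_*$. It suffices to show that this map is injective on $E$.

Take two trajectories in $E$ with the same endpoint and with vertices $z_i$ and $z_i'$. The unit directions of the first satisfy $e_i-e_{i-1}=\lambda_iN_i$, where $\lambda_i>0$ and $N_i$ is the outward normal of the obstacle. Convexity gives $\langle N_i,z_i'-z_i\rangle\le0$. Hence
$$
\sum|z'_{i+1}-z'_i|\ge\sum\langle e_i,z'_{i+1}-z'_i\rangle
=\sum|z_{i+1}-z_i|-\sum\lambda_i\langle N_i,z_i'-z_i\rangle\ge\sum|z_{i+1}-z_i| .
$$
By symmetry, equality holds throughout. So the lengths and the initial directions coincide. QED

Let $\psi^A$ be defined like $\psi$, with $\mathcal R$ replaced by $\mathcal R\wedge A$. The continued fractions converge uniformly and are monotone in each $\mathcal R$. Thus $\psi^A$ is continuous and increases to $\psi$. For a word $\mathbf i$ of symbols, $[\mathbf i]$ denotes its cylinder in $\Omega_x$.

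**Lemma 2.** *If $a>H(x,\beta)$, there are $A,\kappa>0$ such that, for large $N$,*
$$
Z_N:=\sum_{|\mathbf i|=N}\ \sup_{[\mathbf i]}\exp(\beta f_N-a\tau_N-\psi^A_N)\le e^{-\kappa N}, \tag{3}
$$
*and*
$$
\mu_0\big(e^{\beta f_n-a\tau_n}\big)\to0 . \tag{4}
$$
*The function $H$ is nonnegative and upper semicontinuous, with $H(x,0)=0$. The finite extrema in (2) are attained. The function $L$ is lower semicontinuous and has the properties stated at the beginning of Theorem 1.*

**Proof.** *Step 1.* Cylinders are open and closed, so $h$ is upper semicontinuous and affine. As $A\to\infty$, the upper semicontinuous functions
$$
\mu\mapsto h(\mu)+\mu(\beta f-a\tau-\psi^A)
$$
decrease to a strictly negative function on a compact set. Hence their maximum is negative for some $A$. The variational principle for the partition into symbols bounds $\limsup N^{-1}\log Z_N$ by this maximum. This proves (3).

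Now apply Lemma 1 in the plane, with a source on the boundary. By (F5), after $n$ flights its front has $j\ge c_Ae^{\psi_n^A}$. The next flight lasts at least $\tau_{\min}$. Therefore $\int_{[\mathbf i]}e^{\psi^A_n}\,d\mu_0\le C_An^2$ for each word of length $n$. The left side of (4) is thus at most $C_An^2Z_n$.

*Step 2.* Limits of marked trajectories of converging tables are marked trajectories. So $Z_N$ is upper semicontinuous in $x$. Also, for every $\mu$,
$$
N\big(h(\mu)+\mu(\beta f-a\tau-\psi^A)\big)\le\log Z_N .
$$
Consequently $H(x',\beta)\le a$ for $x'$ near $x$. Since $H$ is Lipschitz in $\beta$, it is upper semicontinuous.

The measures $\mu/\mu(\tau)$ form a compact convex set, on which $I(\mu)/\mu(\tau)$ is affine and lower semicontinuous. Hence the finite extrema are attained, and $L(x,\cdot)$ is closed and convex with conjugate $H(x,\cdot)$. The Legendre formula and the joint lower semicontinuity of $L$ follow.

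*Step 3.* Let $\mu$ be ergodic with $\mu(\psi)<\infty$. Almost surely no tangency is marked. If $\mu$ is not carried by regular trajectories, almost every trajectory has tangencies in both the past and the future. By (F1), there are only countably many such trajectories. Then $\mu$ is periodic, $h(\mu)=0$ and $I(\mu)>0$.

Together with (F2), this shows that $I\ge0$ and that only $\mu_0$ can give equality. Applying (4) with $\beta=0$ excludes $H(x,0)<0$. Hence $I(\mu_0)=0$. Since $\mu_0(f)=0$ by symmetry, the remaining assertions follow. QED

A *window* is a piece of a true trajectory consisting of $N$ collisions and the $N$ flights that follow them. The next lemma is the main freezing estimate.

**Lemma 3.** *Let $x\in O$, $|W|<1$, $s=\sqrt{1-|W|^2}$ and $a>H(x,\beta)$. There exist $N$, $\delta_0>0$, $\varepsilon_0>0$ and numbers $G(\mathbf i)\ge0$ with $\sum_{|\mathbf i|=N}G(\mathbf i)\le1$ for which the following holds.*

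*Let $\varepsilon<\varepsilon_0$. Consider a window without tangencies whose slow variables start within $\delta_0$ of $(x,W)$. Let $\mathbf i$ be its word, $\Delta t$ its slow duration and $\Delta W$ the increment of $W$. Let $J$ be the factor by which it multiplies the Jacobian of any given convex front. Then*
$$
J^{-1}\exp\big\{\varepsilon^{-1}(s^{-1}\beta\,\Delta W-as\,\Delta t)\big\}\le G(\mathbf i). \tag{5}
$$

**Proof.** *Step 1.* Put $C_0=1+(2\mathcal K_{\min}\tau_{\min})^{-1}$. Take $A\ge2\mathcal K_{\min}$ as in Lemma 2, and then $N$ with $2C_0Z_N\le1$. Let $G(\mathbf i)$ be $2C_0$ times the supremum in (3), and zero if the cylinder is empty.

All operations in (F5) are monotone in $\mathbf B$ and $\Theta$. Therefore $J\ge J^A$, where $J^A$ is computed for a flat incoming front, with the coefficient of each $\Theta$ truncated at $sA$.

*Step 2.* Suppose that (5) fails along a sequence of windows with $\varepsilon\to0$ and slow variables tending to $(x,W)$. Two consecutive collisions cannot involve the same convex obstacle, so the flight lengths are bounded below. They are bounded above by $(A_\tau)$.

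Along a subsequence, the word is constant and the windows converge to a marked segment of the table $x$, travelled at speed $s$. Extend this segment to a point of $[\mathbf i]$. In particular $G(\mathbf i)>0$. By (1),
$$
\Delta W/\varepsilon\to sf_N,\qquad \Delta t/\varepsilon\to\tau_N/s .
$$

The truncated operators converge to $s(\mathcal R\wedge A)\,e\otimes e$, where $e=(v^\perp/s,0)$. This remains true if a limiting collision is tangential. The limiting reflections carry the lines spanned by these vectors into one another. Hence $J^A$ converges to the expansion of a flat plane front with collision parameters $\mathcal R\wedge A$.

That expansion is an affine function, with nonnegative coefficients, of the curvature just after the first collision. This curvature is $\mathcal R\wedge A$ for the flat front. It is at most $\mathcal R\wedge A+1/\tau_{\min}$ for the front defining $\psi^A$. Thus $\lim J^A\ge C_0^{-1}e^{\psi_N^A}$.

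The upper limit of the left side of (5) is therefore at most $G(\mathbf i)/2$, a contradiction. QED

**Lemma 4.** *An ergodic measure with $h(\mu)>0$ and $\mu(\psi)<\infty$ is tame.*

The proof is in Appendix A.

The lower bound needs some terminology. A *box* is a square $[-1,1]^2$ in affine coordinates $(u,w)$ on the collision space, away from $\theta=\pm\pi/2$. A *graph* in a box is a $C^1$ curve $w=g(u)$, $|u|\le1$, with $|g|,|g'|\le1$.

A box is a *port* if some regular periodic point has an unstable arc $w=g_1(u)$ and a stable arc $u=g_2(w)$, defined on a neighbourhood of $[-1,1]$, with $|g_i|,|g_i'|<1$. The backward orbit of the first arc and the forward orbit of the second must have no tangencies. A port remains a port for nearby tables.

A *tube* from a box $P$ to a box $P'$ is a compact set $D\subset P$ together with an integer $n$. The first $n$ flights from $D$ must have no tangencies. At each point of $D$, the map $\mathcal F^n$ must send nonzero vectors with $|dw|\le|du|$ to vectors with
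$$
|dw'|<|du'|,\qquad |du'|>2|du| .
$$
Let $J(D)$ be the maximum of $|du'/du|$ over these points and vectors.

A *move of mass $\mathsf m>0$* from $P$ to $P'$ is a finite family of tubes with the following property, for some $\kappa>0$. Every graph in $P$ contains disjoint arcs such that:

- each arc lies in one of the tubes;
- its image lies in $|w'|\le1-\kappa$ and runs over $|u'|\le1+\kappa$;
- the sum of $1/J(D)$ over these arcs is at least $\mathsf m$.

Moves can be composed, and their masses multiply.

**Lemma 5.** *Let $\mu$ be tame for the table $x$, and let $\nu>0$. There are a port $P$ and, for some arbitrarily large $n$, at least $e^{n(h(\mu)-\nu)}$ tubes of $n$ collisions with different words. Each of them is a move from $P$ to $P$, and on each of them*
$$
|f_n-n\mu(f)|\le\nu n,\qquad|\tau_n-n\mu(\tau)|\le\nu n,\qquad J(D)\le e^{n(\mu(\psi)+\nu)} .
$$
*Every table close enough to $x$ has an invariant probability $\mu'$ with $I(\mu')\le I(\mu)+3\nu$, whose integrals of $f$ and $\tau$ are within $2\nu$ of those of $\mu$.*

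The proof is in Appendix B.

**Lemma 6.** *Any two ports of one table are joined by a move.*

*Moreover, suppose that $I(\mu)<\infty$ and that almost all ergodic components of $\mu$ are tame. Put $\alpha=\mu(f)/\mu(\tau)$. For every port $P$ and every $\nu>0$, there are $l\ge1/\nu$ and a move from $P$ to $P$ such that*
$$
\mathsf m\ge e^{-l(I(\mu)/\mu(\tau)+\nu)},\qquad|\tau_n-l|\le\nu l,\qquad|f_n-l\alpha|\le\nu l \tag{6}
$$
*on all its tubes.*

**Proof.** All graphs in the first port cross its stable arc, at angles bounded below. Use (F3), and apply the inclination lemma at each of the two periodic orbits. For a suitable large $n$, every graph then contains an arc whose $n$-th image is $C^1$-close to the unstable arc of the second port. The orbits of these arcs stay in a compact set free of tangencies. This gives the first assertion.

For the second, approximate the entropy of $\mu$ and its integrals of $\psi,f,\tau$ by those of a finite convex combination $\sum p_j\mu_j$ of tame components. For each $j$, apply Lemma 5 with a small accuracy $\nu'$. Its tubes have different words, so together they form a move of $n_j$ collisions and of mass at least $e^{-n_j(I(\mu_j)+2\nu')}$.

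Repeat the $j$-th move $\lfloor kp_j/n_j\rfloor$ times, and join the ports by the first assertion, starting and ending at $P$. The joining moves do not depend on $k$. Thus (6) holds with $l=k\mu(\tau)$ for large $k$. QED

## 4. Proof of Theorem 1

**1. First part of the proof: the lower bound.** We first transfer a move from a frozen table to the true system.

Describe a true collision by $y$ and by $\zeta=(t,X,W)$. Tubes are compact and free of tangencies. By the implicit function theorem, the true map on a tube has the form
$$
(\zeta,y)\mapsto\big(\zeta+\varepsilon\Phi_\varepsilon(\zeta,y),\ \mathcal F^n_\varepsilon(\zeta,y)\big).
$$
As $\varepsilon\to0$, the map $\mathcal F^n_\varepsilon$ converges in $C^1$ to the corresponding map of the table $X$, and
$$
\Phi_\varepsilon\to(\tau_n/s,\ W\tau_n/s,\ sf_n)\quad\text{in }C^1. \tag{7}
$$

Call a curve $u\mapsto(\zeta(u),u,g(u))$ *standard* if $g$ is a graph and $|\zeta'|\le\sqrt\varepsilon$. Suppose its values of $(X,W)$ are close enough to the frozen ones, and $\varepsilon$ is small. Then each arc selected by the move contains a subarc mapped onto a standard curve, with
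$$
3/2\le|du'/du|\le2J(D).
$$
Indeed, the conditions defining a move are strict, and the new slow slope is at most $\frac23(\sqrt\varepsilon+C\varepsilon)\le\sqrt\varepsilon$. We call these image curves the *children* of the original curve.

**2.** Let $\varphi$ be as in (b), extended slightly beyond $T$. Fix a small $\nu>0$.

For each $t$, the convex function $L(\varphi_t,\cdot)$ is finite, hence continuous, on $\mathcal A(\varphi_t)$. Choose $\eta>0$ so that the four vectors $\alpha^j=\alpha_t\pm\eta e_k$, $k=1,2$, lie in $\mathcal A(\varphi_t)$ and satisfy
$$
L(\varphi_t,\alpha^j)\le L(\varphi_t,\alpha_t)+\nu .
$$
Take a port of the table $\varphi_t$. Lemma 6 gives four moves at this port, with lengths $l_j$, for the optimal measures of the vectors $\alpha^j$. Choose their accuracy much smaller than $\min(\nu,\eta/(1+|\alpha_t|))$.

Only now choose a neighbourhood of $t$. We require that, for all $t'$ in it:

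- the port and the conclusions of step 1 persist near $(\varphi_{t'},\dot\varphi_{t'})$;
- $\ell_t\le\ell_{t'}+\nu$, which is possible by lower semicontinuity;
- for slow variables close enough to $(\varphi_{t'},\dot\varphi_{t'})$ and small $\varepsilon$, the $j$-th move takes slow time at least $\varepsilon l_j/((1+\nu)s_t)$, and changes the error $E=W-\dot\varphi$ by
$$
\varepsilon s_tl_j(\alpha^j-\alpha_t+\xi),\qquad|\xi|\le\eta/4 . \tag{8}
$$

The last requirement follows from (6), (7) and the continuity of $\ddot\varphi$.

Divide $[0,T]$ into finitely many closed intervals $I_i$, each inside the neighbourhood of some $t_i$. At a common endpoint of two intervals, both boxes are ports of the same table. Fix a move joining them.

**3.** Start with a standard curve in the first port, with slow variables within $\varepsilon$ of $(\varphi_0,\dot\varphi_0)$. We build a tree of standard curves.

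During $I_i$, evaluate $E$ at the midpoint of the current curve. Apply a move for which
$$
\langle\alpha^j-\alpha_{t_i},E\rangle\le-\eta|E|/\sqrt2,
$$
and repeat the procedure for each child. When the time at the midpoint first passes the end of $I_i$, apply the joining move. Stop when the time exceeds $T$ on the whole curve.

The error $E$ varies by $O(\sqrt\varepsilon)$ along a standard curve. By (8), if $|E|$ at the midpoint exceeds a large multiple of $\sqrt\varepsilon$, the move decreases $|E|$ at every surviving point. In any case one move changes $E$ by $O(\varepsilon)$.

Hence $E=O(\sqrt\varepsilon)$ along every surviving trajectory. By integration, $X-\varphi=O(\sqrt\varepsilon)$. In particular, by induction, all the moves used are applicable. For small $\varepsilon$ all surviving trajectories belong to $U_\delta(\varphi)$.

**4.** Give a child the weight $1/(2J(D))$. By change of variables, the surviving fraction of a curve is at least the weighted sum of the surviving fractions of its children. The weights add up to at least $\mathsf m/2$. Therefore the surviving fraction of the initial curve is at least the minimum of $\prod(\mathsf m/2)$ over all lines of descent.

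Along any line of descent, the lengths $l_j$ used during $I_i$ add up to at most
$$
(1+\nu)s_{t_i}(|I_i|+o(1))/\varepsilon .
$$
Since $l_j\ge1/\nu$, (6) gives $\mathsf m/2\ge\exp\{-l_j(L(\varphi_{t_i},\alpha_{t_i})+3\nu)\}$. The joining moves contribute a constant factor.

Consider the initial conditions which reach the first port within a short fixed physical time, with $(X,W)$ within $\varepsilon$ of $(\varphi_0,\dot\varphi_0)$. They have measure at least $c\varepsilon^4$. They are foliated by standard curves with constant $\zeta$ and $w$, whose conditional densities are bounded below. By Fubini's theorem,
$$
\liminf_{\varepsilon\to0}\varepsilon\log m(U_\delta(\varphi))
\ge-(1+\nu)\sum_i|I_i|(\ell_{t_i}+3\nu)
\ge-(1+\nu)(S(\varphi)+4\nu T).
$$
Letting $\nu\to0$ proves (b).

**5. Second part of the proof: the upper bound.** While $(X,W)$ stays in a compact subset of $O\times\{|W|<1\}$, the jumps of $W$ are at most $C\varepsilon$ and are at least $c\varepsilon$ apart. Thus
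$$
|W_t-W_{t'}|\le C(|t-t'|+\varepsilon). \tag{9}
$$
If $\dot\varphi$ is not Lipschitz, $U_\delta(\varphi)$ is therefore empty for small $\delta$ and $\varepsilon$.

Suppose $\dot\varphi$ is Lipschitz. Fix $B\ge1$ and $\nu>0$. Almost every $t\in(0,T)$ is a Lebesgue point of $\ell\wedge B$ at which $\ddot\varphi_t$ exists. For such $t$, the Legendre formula provides $\beta_t$ and $a_t>H(\varphi_t,\beta_t)$ with
$$
s_t(\beta_t\alpha_t-a_t)>\ell_t\wedge B-\nu .
$$
Apply Lemma 3 at $(\varphi_t,\dot\varphi_t)$, obtaining $N(t)$ and $\delta_0(t)$. On every sufficiently short interval $I=[t,t+\Delta]$, the pair $(\varphi,\dot\varphi)$ stays within $\delta_0(t)/2$ of its initial value, and
$$
s_t^{-1}\beta_t(\dot\varphi_{t+\Delta}-\dot\varphi_t)-a_ts_t\Delta\ge\int_I(\ell\wedge B-2\nu). \tag{10}
$$
By Vitali's covering theorem, finitely many disjoint intervals $I_1,\dots,I_p\subset(0,T)$ of this kind cover $[0,T]$ up to a set of measure less than $\nu/B$. This is the first partition.

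**6.** Fix the initial positions $(q,X)$. Consider a direction $\omega$ whose trajectory lies in $U_\delta(\varphi)$. Tangencies can be ignored, since they occur on an $m$-null set.

Divide the collisions inside each $I_i$ into consecutive complete windows of the corresponding length $N$. This is the second partition. The numbers of the collisions at which these strings of windows begin and end can be chosen in at most $(C/\varepsilon)^{2p}$ ways. At most $C\nu/\varepsilon+O(1)$ collisions lie outside the windows, with $C$ independent of $\nu$ and $B$.

Let $j(\omega)$ be the Jacobian of the emitted front at the end of the last window. By (F5), this Jacobian never decreases, and it is at least $t^3$ at physical time $t$. So for small $\varepsilon$, $j(\omega)$ is at least the product of the factors $J$ of all the windows.

Multiply the inequalities (5) and use (10). For $\delta$ and then $\varepsilon$ small enough, we obtain
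$$
1\le e^{-D_*/\varepsilon}\,j(\omega)\prod_{\text{windows}}G(\mathbf i),
\qquad D_*=\int_0^T(\ell_t\wedge B)\,dt-(2T+2)\nu. \tag{11}
$$

Fix the positions of the windows and the whole itinerary up to the end of the last one. The following flight has length bounded below. Lemma 1 in $\mathbb R^4$ therefore gives $\int j\,d\omega\le C\varepsilon^{-4}$ over the corresponding directions.

Integrate (11) and sum over itineraries. The sum of $G$ over the word of each window is at most $1$. The remaining symbols contribute at most $e^{C\nu/\varepsilon+O(1)}$. Summing over the positions of the windows and integrating in $(q,X)$, we get
$$
\limsup_{\varepsilon\to0}\varepsilon\log m(U_\delta(\varphi))\le-\int_0^T(\ell_t\wedge B)\,dt+C\nu .
$$
Letting $\nu\to0$ and $B\to\infty$ proves (a).

**7.** We prove (c). Choose $\Lambda>1$ valid throughout $K$, and put $b=\frac14\log\Lambda$.

Let $|\beta|\le b$, and let $\mu$ attain $H(x,\beta)$. Almost every ergodic component $\mu'$ attains it too. Since $|f|\le2$ and $H\ge0$,
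$$
h(\mu')=\mu'(\psi)-\beta\mu'(f)+H(x,\beta)\mu'(\tau)\ge\log\Lambda-2b>0 .
$$
These components are tame by Lemma 4. The last assertion of Lemma 5 now shows that $H$ is lower semicontinuous on $K\times\{|\beta|\le b\}$.

Next, $H(x,\beta)>0$ for $x\in K$ and $\beta\ne0$. Otherwise convexity would give $H(x,u\beta)=0$ for $0\le u\le1$. By (4), with $a\downarrow0$, the limit in (F4) would then be nonpositive. This contradicts the nonsingularity of $\sigma^2(x)$. Consequently
$$
\alpha_*:=b^{-1}\min\{H(x,\beta):x\in K,\ |\beta|=b\}>0 .
$$

Let $|\alpha|<\alpha_*$. The concave function $\alpha\beta-H(x,\beta)$ vanishes at $0$ and is negative on $|\beta|=b$. Its maximum is therefore attained at some $|\beta|<b$. So $L(x,\alpha)$ is finite, and a measure attaining it also attains $H(x,\beta)$. Almost all components of this measure are tame, which proves (c).

**8.** We prove (d). We may take $\delta$ so small that paths starting in $K'$ with $|W_t-W_0|\le2\delta$ stay in a compact subset of $O\times\{|W|<1\}$.

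By (9), there is a finite grid of times between which $W$ changes by at most $\delta/4$. On the event in (d), let $T'$ be the first grid time with $|W_{T'}-W_0|\ge\delta/2$. On $[0,T']$ the trajectory is within $C\varepsilon$ of a compact family of admissible paths satisfying $|\dot\varphi_{T'}-\dot\varphi_0|\ge\delta/4$.

Each of these paths has positive action, because $L(x,\cdot)$ vanishes only at $0$. By (a), each has a neighbourhood of exponentially small measure. A finite subcover gives (d). This completes the proof of Theorem 1. QED

## Appendix

### A. Proof of Lemma 4

By Step 3 of Lemma 2, $\mu$ is carried by regular trajectories. Since $\mu(\psi)<\infty$, the function $\log\cos\theta$ is integrable. It remains to control the distance from a flight to the scatterers that it misses.

*Step 1: thin beams.* Let a short increasing curve join two regular points with the same symbol. Its rays form a thin divergent beam, whose two extreme rays hit the same scatterer. By strict convexity, the intermediate rays hit it transversally. No other scatterer meets the boundary of the beam, and none fits inside it. Thus $\mathcal F$ is smooth on the curve. The analogous statement holds for decreasing curves and $\mathcal F^{-1}$.

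*Step 2: points with a common past.* Take a finite partition $\mathcal P$ of small diameter which refines the partition into symbols. Say that regular points $y,y'$ *share their past* if $\mathcal F^{-k}y$ and $\mathcal F^{-k}y'$ lie in the same element of $\mathcal P$ for every $k\ge0$.

The segment joining two such points is strictly increasing. Otherwise, by Step 1 and (F1), all its preimages would be smooth decreasing curves with nearby endpoints and exponentially growing lengths, which is impossible. Hence the points sharing a past are linearly ordered.

Take the supremum of $|y'-y|$ over the points $y'$ sharing the past of $y$, separately on each side of $y$. Let $\varrho(y)$ be the smaller of the two suprema, an empty supremum being $0$. This function is universally measurable.

The entropy of $\mathcal P$ is positive. By the ergodic theorem for the information function, the conditional measures given the past have no atoms. Thus $\varrho>0$ almost everywhere.

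*Step 3: subexponential variation.* Let $y'$ share the past of $\mathcal Fy$. Then $\mathcal F^{-1}y'$ shares the past of $y$, and Step 1 applies to the segment between them. Integrating the derivative bound in (F1) along this segment gives
$$
|\sin\theta(y')-\sin\theta(\mathcal Fy)|\le C|\mathcal F^{-1}y'-y| .
$$
On $[-\pi/2,\pi/2]$ we have $|\sin\theta'-\sin\theta|\ge\frac12|\theta'-\theta|\cos\theta$. With the slope bounds in (F1), this yields
$$
|\mathcal F^{-1}y'-y|\ge c\,|y'-\mathcal Fy|\cos\theta(\mathcal Fy). \tag{12}
$$
Therefore $\log\varrho\circ\mathcal F-\log\varrho$ has an integrable positive part. Its ergodic averages converge, and by recurrence their limit is $0$. So $n^{-1}\log\varrho\circ\mathcal F^n\to0$ as $n\to\pm\infty$.

*Step 4: the distance to missed scatterers.* Choose points sharing the past of $\mathcal Fy$ on both sides of it, at distance at least $\varrho(\mathcal Fy)/2$. By Step 1 and (12), the flight from $y$ has a free divergent beam on each side, of angular width at least $c\varrho(\mathcal Fy)\cos\theta(\mathcal Fy)$.

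The other scatterers stay a fixed distance away from both ends of the flight. Their distance from the flight is consequently at least $c\varrho(\mathcal Fy)\cos\theta(\mathcal Fy)$. By Step 3, $\mu$ is tame. QED

### B. Proof of Lemma 5

It suffices to prove the lemma with $C\nu$ in place of $\nu$.

*Step 1: the box and the words.* Fix $0<\kappa<\frac12\log\Lambda$. For small $c_0>0$, the set
$$
Y=\{y:\ d(\mathcal F^ky)\ge c_0e^{-\kappa|k|}\text{ for all }k\in\mathbb Z\}
$$
has positive measure. Take $p\in Y$ in the support of $\mu|_Y$. Use the coordinates
$$
p+\rho\,(u\,e^u+\kappa_0w\,e^s),
$$
where $e^u,e^s$ are unit vectors in $E^u(p),E^s(p)$. Fix $\kappa_0$ so small that vectors with $|dw|\le|du|$ are increasing. Below, $\rho$ is first chosen small, and then $n$ large.

Let $Y'=Y\cap\{|u|,|w|\le1/10\}$. By ergodicity, $\mu(Y'\cap\mathcal F^{-n}Y')\ge\mu(Y')^2/2$ for infinitely many $n$. For large such $n$, apply the theorems of Birkhoff and Shannon–McMillan–Breiman. They give at least $e^{n(h(\mu)-\nu)}$ points $y$ of this intersection with different words of length $n$, whose averages of $f,\tau,\psi$ are within $\nu$ of their means. For each of them,
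$$
d(\mathcal F^ky)\ge c_0e^{-\kappa\min(k,n-k)},\qquad 0\le k\le n .
$$

*Step 2: avoiding tangencies.* Displace a collision by at most $c\nu d^2$, where $d$ refers to an adjacent flight. This preserves the symbol of that flight and creates no tangency. It changes $\tau$ and $\mathcal R$ by factors of at most $1+\nu$, and $f$ by at most $\nu$. Indeed, the ray moves by $O(c\nu d^2)$, while its line penetrates the target scatterer to a depth of order at least $d^2$.

Since $2\kappa<\log\Lambda$, for small $\rho$ these conclusions hold whenever
$$
|\mathcal F^ky'-\mathcal F^ky|\le C\rho\,\Lambda^{-\min(k,n-k)},\qquad 0\le k\le n . \tag{13}
$$

*Step 3: crossing.* Take a tiny segment through $\mathcal F^ny$ in the direction $e^s$, and enlarge it continuously. As long as its preimage at time $0$ has length $O(\rho)$, its preimage at time $k$ has length $O(\rho\Lambda^{-k})$, by (F1). By Step 2 it is not cut. So we can continue until the preimage $\Sigma$ at time $0$ runs over $|w|\le2$.

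The point $p$ is regular and the iterated cones shrink. For small $\rho$ and large $n$, the curve $\Sigma$ therefore satisfies $|du/dw|\le1/10$, and hence $|u|<1/2$. Every graph meets $\Sigma$.

Enlarge an arc of a graph around this intersection until its $n$-th image runs over $|u|\le2$. At time $k$ the arc has length $O(\rho\Lambda^{-(n-k)})$. So (13) holds, and this arc is not cut either. Its image has slope at most $1/10$ and passes exponentially close to $\mathcal F^ny$. It therefore lies in $|w|\le1/2$.

The closure $D$ of the union of these arcs is thus a tube, and a move from the box to itself. It is a hyperbolic return across the box. The graph transform gives a regular periodic point with the two arcs required of a port.

*Step 4: expansion.* In Jacobi coordinates, $D\mathcal F^n$ is, up to sign and bounded factors at its two ends, a product of the nonnegative matrices
$$
\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\mathcal R&1\end{pmatrix}.
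$$
Its norm at $y$ is at most $Ce^{\psi_n(y)}$. By Step 2, $J(D)\le C(1+\nu)^{2n}e^{\psi_n(y)}$. Step 2 also gives the bounds for $f_n$ and $\tau_n$.

*Step 5: nearby tables.* The finitely many tubes remain moves for nearby tables. Hence every two-sided sequence of them is followed by a regular orbit. These orbits form a compact $\mathcal F^n$-invariant set which factors onto the full shift on the tubes.

Lift the uniform Bernoulli measure to this set and average it over $n$ iterates. The resulting measure $\mu'$ has $h(\mu')\ge h(\mu)-\nu$. Its Lyapunov exponent is at most $n^{-1}\log(2\max J(D))$, and its integrals of $f$ and $\tau$ are controlled by the bounds on the tubes. This proves the last assertion. QED

## References

1. V. Baladi and M. Demers, Thermodynamic formalism for dispersing billiards, *J. Mod. Dyn.* 18 (2022).
2. D. Burago, S. Ferleger and A. Kononenko, Uniform estimates on the number of collisions in semi-dispersing billiards, *Ann. of Math.* 147 (1998).
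3. J. Buzzi, Maximal entropy measures for piecewise affine surface homeomorphisms, *Ergodic Theory Dynam. Systems* 29 (2009).
4. N. Chernov, Entropy, Lyapunov exponents, and mean free path for billiards, *J. Stat. Phys.* 88 (1997).
5. N. Chernov and D. Dolgopyat, Brownian Brownian motion I, *Mem. Amer. Math. Soc.* 198 (2009).
6. N. Chernov and R. Markarian, *Chaotic Billiards*, Amer. Math. Soc., 2006.
7. M. Demers and H.-K. Zhang, Spectral analysis of the transfer operator for the Lorentz gas, *J. Mod. Dyn.* 5 (2011).
8. J. De Simoi and C. Liverani, Limit theorems for fast–slow partially hyperbolic systems, *Invent. Math.* 213 (2018); arXiv:1408.5453.
9. F. Hofbauer, On intrinsic ergodicity of piecewise monotonic transformations with positive entropy, *Israel J. Math.* 34 (1979).
10. A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, *Publ. Math. IHÉS* 51 (1980).
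11. Yu. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, *Mem. Amer. Math. Soc.* 201 (2009); arXiv:0710.2405.
12. Y. Lima and C. Matheus, Symbolic dynamics for non-uniformly hyperbolic surface maps with discontinuities, *Ann. Sci. Éc. Norm. Supér.* 51 (2018).
13. Y. Lima, D. Obata and M. Poletti, Measures of maximal entropy for non-uniformly hyperbolic maps, arXiv preprint, 2024.
14. I. Melbourne and M. Nicol, Large deviations for nonuniformly hyperbolic systems, *Trans. Amer. Math. Soc.* 360 (2008).
15. L. Rey-Bellet and L.-S. Young, Large deviations in non-uniformly hyperbolic dynamical systems, *Ergodic Theory Dynam. Systems* 28 (2008).
16. Ya. Sinai and N. Chernov, Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls, *Russian Math. Surveys* 42 (1987).
17. L. Stoyanov, An estimate from above of the number of periodic orbits for semi-dispersed billiards, *Comm. Math. Phys.* 124 (1989).
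18. A. Yu. Veretennikov, On large deviations in the averaging principle for SDE's with a "full dependence", *Ann. Probab.* 27 (1999); corrected version, arXiv, 2005.
19. P. Wright, The periodic oscillation of an adiabatic piston in two or three dimensions, *Comm. Math. Phys.* 275 (2007).
20. L.-S. Young, Some large deviation results for dynamical systems, *Trans. Amer. Math. Soc.* 318 (1990).
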